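\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Dynamic Scaling of Bred Vectors for All $q$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scaling laws for the departure of a bred vector from the leading Lyapunov vector in the multiplicative noise model of space-time chaos on a ring of size $L$. For any $q$-norm with $q>0$ and small amplitude $\epsilon_0$, the mean distance between the two vectors grows as $t^{7/9}$ and saturates as $L^{7/6}$, while the growth rate drops by $L^{-1/3}$, all in units of the nonlinearity at the peak. The characteristic size is therefore a power of the amplitude, $\epsilon_0^{-3/5}$ for the Euclidean norm with a quadratic nonlinearity. For the geometric norm we prove the predicted size $|\log\epsilon_0|^{2}$.
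\end{abstract}

\maketitle

An infinitesimal error in a chaotic extended system aligns with the leading Lyapunov vector (LV). The logarithm of this vector is a rough surface in the Kardar-Parisi-Zhang (KPZ) class \cite{kpz,pik}. Real errors are finite, and ensemble forecasting represents them by bred vectors (BVs), which are evolved with the nonlinear equations and repeatedly rescaled to an amplitude $\epsilon_0$ \cite{toth}. A basic question is how large $\epsilon_0$ must be for a BV to differ from the LV.

Primo, Rodr\'{\i}guez, L\'opez and Szendro \cite{primo} studied this question with the amplitude measured by the geometric mean. From scaling arguments and simulations they obtained a length $|\log\epsilon_0|^{2}$, and hence a threshold $|\log\epsilon_{th}|\sim L^{1/2}$. Hallerberg {\it et al.} \cite{hall} described such BVs as piecewise copies of the LV and deduced a scaling law for their growth rate. Breeding is, however, usually done with the Euclidean norm, and numerical work shows that the norm matters \cite{pazo,balci}. To our knowledge no scaling exponents have been obtained for the Euclidean norm or any other $q$-norm with $q>0$.

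In this Letter we find the threshold for the whole family $0\le q\le\infty$. The law of Ref.~\cite{primo} is proved at $q=0$. For every $q>0$ it is replaced by power laws, whose exponents we compute exactly, with matching upper and lower bounds.

We use the standard stochastic model of error growth \cite{pik,ahlers}. On a ring of length $L$, with space-time white noise $\xi$ in the It\^o sense, the LV obeys
\begin{equation}
\partial_t z=\tfrac12\partial_x^2 z+\xi z .\label{lin}
\end{equation}
A finite error $\delta>0$ feels an extra term $-\Gamma(\delta)\delta$. We allow any locally Lipschitz $\Gamma$ on $(0,\infty)$ with
\[
c_0\min(\delta^m,1)\le\Gamma(\delta)\le\min(\delta^m,1),\qquad c_0,m>0 .
\]
A quadratic nonlinearity has $m=1$. Let $\|v\|_q=(L^{-1}\int v^q)^{1/q}$, with the geometric mean at $q=0$ and the maximum at $q=\infty$. The continuously rescaled BV is $\epsilon_0v/\|v\|_q$, where
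\begin{equation}
\partial_t v=\tfrac12\partial_x^2 v+\xi v-\gamma[v]\,v,\qquad
\gamma[v]=\Gamma(\epsilon_0v/\|v\|_q).\label{bv}
\end{equation}
We start from $v_0=z_0=e^{B}$, where $B$ is a periodically extended Brownian bridge independent of $\xi$. This is the stationary law of the LV \cite{fq}.

\paragraph{Scaling laws.--}
We compare shapes with the projective distance
\[
d(v,z)=\max_x\log(v/z)-\min_x\log(v/z),\qquad d_t=d(v_t,z_t).
\]
It is small exactly when the BV is a multiple of the LV up to a small relative error at every point. The mean distance and the loss of growth rate are
\[
D(t)=\frac1t\int_0^t\E\,d_s\,ds,\qquad
\Delta\lambda(t)=\frac1t\,\E\log\frac{\|z_t\|_q}{\|v_t\|_q}.
\]
For $q>0$ the strength of the nonlinearity at the peak of the BV is measured by $\kappa=(\epsilon_0L^{1/q})^m$.

\stat{Theorem.}{\it Fix $q$, $\Gamma$ and $0<a<1/4$. Let $L\to\infty$ with $L^a\le t\le L^{1/a}$.

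(i) If $0<q\le\infty$ and $L^{-1/a}\le\kappa\le L^{-3/4-a}$, then, uniformly in $t$ and $\kappa$,
\begin{align}
D(t)&=\kappa\,\min(t,L^{3/2})^{7/9}\,L^{o(1)},\label{main}\\
\Delta\lambda(t)&=\kappa\,L^{-1/3+o(1)}\qquad\text{for }t\ge L^{3/2+a}.\label{rate}
\end{align}

(ii) If in addition $q=2m$, as for the Euclidean norm with a quadratic nonlinearity, both laws also hold for the upper and lower limits $t\to\infty$ taken first, from any continuous $v_0>0$.

(iii) Let $q=0$ and $t\ge L$. If $\epsilon_0\le\exp(-L^{1/2+a})$, then $D(t)$ decays faster than any power of $L$. If $\exp(-L^{1/2-a})\le\epsilon_0\le1$, then $D(t)\ge L^{1/2-o(1)}$.}
\medskip

The distance in Eq.~(\ref{main}) saturates at $\kappa L^{7/6+o(1)}$. It passes from vanishing to diverging at $\kappa=L^{-7/6+o(1)}$, well inside the range covered. For $q>0$ the threshold amplitude and the crossover size are thus
\begin{equation}
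\epsilon_{th}=L^{-\frac1q-\frac7{6m}+o(1)},\qquad
l(\epsilon_0)=\epsilon_0^{-\frac{6mq}{6m+7q}+o(1)}.\label{thr}
\end{equation}
Above the threshold, $D$ reaches order one at the time $\tau=\kappa^{-9/7+o(1)}$.

The mechanism is as follows. The nonlinearity acts only at the peak of the BV. It affects the future only if that peak is also the peak of the product of the BV with the adjoint vector. This coincidence confines a planar Brownian path to a wedge of angle $3\pi/4$, and has probability $r^{-1/3}$ on scale $r$. Wedges were used for coinciding maxima by Cator \cite{cator}. Dunlap, Gu and Komorowski \cite{dgk} used a stationary adjoint vector and a wedge of angle $2\pi/3$ to compute the height variance, and we borrow both devices. We now give the proof.

\paragraph{Scaling of infinitesimal perturbations.--}
Put $A=L^\eta$, where $\eta>0$ is small and is sent to zero at the end. A quantity is {\it negligible} if it decays faster than every power of $L$. An event holds with overwhelming probability (w.o.p.) if its complement has negligible probability. Since $\eta$ is arbitrary, a w.o.p.\ bound proved with $A$ also holds with any fixed positive power of $A$. Exponents $C$ in $A^C$ do not depend on $\eta$.

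Let $G_{s,t}(x,y)$, $x,y\in\mathbb R$, be the propagator of Eq.~(\ref{lin}) from $(y,s)$ to $(x,t)$, with the noise extended periodically. We use five known facts.

(F1) $G$ is continuous, positive, unchanged by $(x,y)\to(x+L,y+L)$, and independent over disjoint time intervals. It has the same law as its transpose. For each $b$, the sheared kernel $G_{0,n}(x,y+bn)e^{b(y-x)+b^2n/2}$ has the law of $G_{0,n}(x,y)$ (see \cite{cgs,dgk}). By the Karlin-McGregor inequality \cite{km}, $G(x',y)/G(x,y)$ is nondecreasing in $y$ when $x<x'$.

(F2) $\E\log z_t(x)=-t/24-t/(2L)$ \cite{bd}, and ${\rm Var}\log z_t(x)\le C(L+t/\sqrt L)$ \cite{dgk}.

(F3) Let $B_1,B_2$ be independent bridges and $\theta>0$. The pair
\begin{equation}
h^-(x)=B_1(x)-\theta x,\qquad h^+(x)=h^-(x)+\log\frac{J(x)}{J(0)},\qquad
J(x)=\int_{-\infty}^xe^{B_2(y)-B_1(y)+2\theta y}dy\label{pair}
\end{equation}
is jointly stationary, up to additive constants, when $e^{h^\pm}$ evolve with the same noise. Each $h^\pm$ is a bridge with slope $\pm\theta$ \cite{cgs}.

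(F4) If $B_1,B_2$ in Eq.~(\ref{pair}) are instead two-sided Brownian motions, then $h^+$ is a two-sided Brownian motion with slope $\theta$ \cite{oy}.

(F5) On the infinite line, the solution $Z_n$ from flat data satisfies $\PP(\log Z_n(0)+n/24\ge kn^{1/3})\le e^{-ck^{3/2}}$ for $n\ge1$ and $k\ge k_0$ \cite{cg}.

We also need two properties of a bridge $B$, which hold w.o.p.

(B1) $|B(x)-B(y)|\le A(1+|x-y|)^{1/2}$ for all $x,y$, and $B$ varies by at most $1$ on every interval of length $1/A$.

(B2) For a given arc $I$ and $k\ge1$, the set $\{x\in I:B(x)\ge\max_IB-k\}$ is covered by $A$ arcs of length $k^2$. Consequently $\int_Ie^{p(B-\max_IB)}\le A$ for each fixed $p>0$.

The first follows from Gaussian tails. For the second, on each half of the ring $B$ has density at most $\sqrt2$ relative to Brownian motion. For each integer $|j|\le L$, take the successive points of $I$, at least $k^2$ apart, where $B\ge(j-1)k$. Within distance $k^2$ of each, the path exceeds $(j+1)k$ with conditional probability at least $c$. If $jk\le\max_IB<(j+1)k$, all trials completed inside $I$ fail, so w.o.p.\ there are fewer than $A$ trials. Taking $k=A^{1/4}$ and $A^{1/4}$ arcs gives the integral bound.

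For $q>0$, (B1) gives w.o.p.
\begin{equation}
\gamma[z](y)\le A^C\kappa\,\big(z(y)/\max z\big)^m\quad\text{for all }y.\label{peak}
\end{equation}

The source of the error at $(x,n)$ has the distribution $\mu_x(dy)=G_{0,n}(x,y)z_0(y)dy/z_n(x)$. By (F1) it is stochastically increasing in $x$.

\stat{Lemma 1.}{\it For $1\le n\le L^{3/2}$, w.o.p.\ for all $x$,
\begin{align}
|\log z_n(x)-\log z_0(x)+n/24|&\le An^{1/3},\label{time}\\
\int\mu_x(dy)\,e^{|y-x|/n^{1/3}}&\le e^{An^{1/3}}.\label{wander}
\end{align}
For a stationary solution of slope $\sigma$, Eq.~(\ref{wander}) holds with $y-x-\sigma n$ in place of $y-x$.}

\pf Put $p=n^{-1/3}$. By (F5), $\E Z_n(0)^p\le Ce^{-pn/24}$ on the line. Kahane's inequality \cite{kahane} states that increasing the covariance of a Gaussian field lowers the mean of any concave function of its normalized exponential integral. Periodizing a noise smoothed with a positive kernel increases its covariance. Removing the smoothing, the same bound holds on the ring.

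Let $K=\sup_y|B(y)|(1+|y|)^{-1/2}$, so that $\PP(K>k)\le CLe^{-ck^2}$ and
\[
z_0(y)\le e^{1+K^2n^{1/3}}(e^{py}+e^{-py}).
\]
By shear, the data $e^{\pm py}$ give at the origin a copy of $e^{n^{1/3}/2}Z_n(0)$. Hence $X=\log z_n(0)+n/24$ satisfies $X\le An^{1/3}$ w.o.p., and $\E X_+\le Cn^{1/3}\log L$. By (F2), $\E X\ge-n^{1/3}$. Therefore $\PP(|X|\ge X_0)\le1/5$ for some $X_0\le Cn^{1/3}\log L$.

For the lower tail we follow Ref.~\cite{pv}. The variable $X$ is a limit of convex functions of Gaussian vectors. So $k\mapsto\Phi^{-1}(\PP(X\le k))$ is concave by Ehrhard's inequality, where $\Phi$ is the normal distribution function. Its values at $\pm X_0$ then give $\PP(X\le-kX_0)\le\Phi(-ck)$ for $k\ge1$. This proves Eq.~(\ref{time}) at $x=0$. Translation invariance, a union bound over a unit grid and (B1) extend it to all $x$.

By shear again,
\begin{equation}
z_n(0)\int\mu_0(dy)e^{by}\quad\text{has the law of}\quad e^{b^2n/2}z_n(bn).\label{shear}
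\end{equation}
With $b=\pm p$, Eq.~(\ref{time}) and (B1) give Eq.~(\ref{wander}) at $x=0$. A grid and the monotonicity of $\mu_x$ extend it to all $x$. Shear gives the case of slope $\sigma$.\eop

Stationary solutions control the propagator through a comparison familiar from polymer models \cite{bbs}. Let $F=Gf$, with source distributions $\mu^f_x$. For $x<x'$,
\begin{equation}
\frac{G(x',w)}{G(x,w)}\le\frac{2F(x')}{F(x)}\ \text{ if }\mu^f_x[w,\infty)\ge\tfrac12,\qquad
\frac{G(x',w)}{G(x,w)}\ge\frac{F(x')}{2F(x)}\ \text{ if }\mu^f_{x'}(-\infty,w]\ge\tfrac12 .\label{comp}
\end{equation}
Indeed, $F(x')/F(x)$ is the $\mu^f_x$ average of the nondecreasing function $G(x',\cdot)/G(x,\cdot)$. The second bound is symmetric.

\stat{Lemma 2.}{\it Let $T_*=A^2L^{3/2}$. Then w.o.p.\ $d(G_{0,T_*}f,G_{0,T_*}f')\le e^{-cA}$ for all periodic $f,f'>0$.}

\pf Put $T=AL^{3/2}$, $\theta=L^{-1/2}$ and $G=G_{0,T}$. Apply Eq.~(\ref{shear}) with $b=\pm\theta/100$. By (F2) the logarithms fluctuate by $O(\sqrt{AL})=o(b^2T)$. So, with probability $1-o(1)$, $\int\mu_0(dy)e^{by}\le e^{3b^2T/4}$ for both signs, and $\mu_0(|y|>|b|T)=o(1)$. Now use monotonicity, periodicity and shear. With probability $1-o(1)$, for the four slopes $\sigma=\pm\theta,\pm\theta/4$ and all $x$, the stationary source distribution has mass at least $1/2$ within $\theta T/50$ of $x+\sigma T$.

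Let $|x|\le L/2$ and $w\ge\theta T/2$. Equation~(\ref{comp}) with slope $\theta/4$ gives
\[
\frac{G(x,w+L)}{G(x,w)}=\frac{G(x-L,w)}{G(x,w)}\le2e^{-\sqrt L/4},
\]
and the mirror bound holds on the left. Hence, for any periodic $f$, the sources $|w|\le\theta T/2+L$ carry at least half of $Gf(x)$. For these sources Eq.~(\ref{comp}) applies with slopes $\pm\theta$. It follows that $\log[Gf(x)/Gf(0)]$ lies within $\log4$ of the interval between $h^-(x)$ and $h^+(x)$, where $h^\pm$ is the stationary pair at time $T$.

In Eq.~(\ref{pair}), consider the event that on $[-L/2,L/2]$ the bridges $B_1$ and $B_2$ stay within $\sqrt L/10$ of $-16|x|/\sqrt L$ and of $0$, respectively. By scaling, its probability is a positive constant. On it $J(-L/4)\ge e^{6\sqrt L}$ and $J(L/4)-J(-L/4)\le e^{5\sqrt L}$. Also $|h^+-h^-|\le2\theta L=2\sqrt L$ on this interval in all cases. Therefore
\[
|h^+-h^-|\le1\ \ (|x|\le L/4),\qquad
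h^\pm\le-\sqrt L\ \ (L/4\le|x|\le L/2),\qquad
h^-\ge-\sqrt L/5\ \ (|x|\le1).
\]

Independently, the same happens with constant probability for the transpose $G^*$ of $G_{T,2T}$, with a pair $\hat h^\pm$. Write $(\phi,f)$ for the integral of $\phi f$ over the ring. Then, for all periodic $f,\phi>0$, the number $(\phi,G_{0,2T}f)$ is within a constant factor of
\[
G^*\phi(0)\;Gf(0)\int_{-L/4}^{L/4}e^{h^-+\hat h^-}.
\]
So with probability at least $c$ the image of $G_{0,2T}$ has $d$-diameter at most $C$. Call such a time block good.

Positive operators do not increase $d$, and by Birkhoff's theorem a good block contracts it by the factor $\tanh(C/4)$ \cite{birk}. W.o.p.\ a fixed fraction of the $\lfloor A/2\rfloor$ independent blocks in $[0,T_*]$ are good.\eop

\paragraph{Scaling of the peak overlap.--}
The damping rate seen by an adjoint vector $\phi$ is
\[
\Omega(v,\phi)=\frac{(\phi,\gamma[v]v)}{(\phi,v)}\in[0,1].
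\]
For $\phi=G(x,\cdot)$ the integrals run over $\mathbb R$.

If $B,B'$ are independent Brownian motions, the conditions $B\le k$ and $B+B'\le k$ confine the planar path $(B,B')$ to a wedge of angle $3\pi/4$. In polar coordinates about its tip, the killed heat kernel is \cite{cj}
\[
\frac{8}{3\pi r}\,e^{-(\rho^2+\rho'^2)/2r}\sum_{j\ge1}I_{4j/3}\Big(\frac{\rho\rho'}r\Big)\sin\frac{4j\varphi}3\,\sin\frac{4j\varphi'}3 .
\]
For $r\ge1$ this has three standard consequences.

(W1) The probability to survive for length $r$ is at most $C(k^2/r)^{2/3}$.

(W2) For $k=1$, the probability to survive and end with $-2\sqrt r\le B\le-\sqrt r$ and $|B'|\le\sqrt r/2$ is at least $cr^{-2/3}$.

(W3) For $k=1$, a planar bridge of length $r$ survives with probability at least $cr^{-4/3}$.

\stat{Lemma 3.}{\it Under the assumptions of (i), let $z=e^B$ and $\psi=e^{B'}$ with independent bridges. For $1\le r\le L/2$ put $\omega_r(y)=\gamma[z](y)z(y)\psi(y)/\int_{y-r}^{y+r}z\psi$. Then}
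\begin{equation}
\E\int_0^L\omega_r(y)\,dy\ge A^{-C}\kappa\,r^{-1/3}.\label{low}
\end{equation}

\pf Consider the event that $B\le1$ on the ring and $B+B'\le1$ on $[-r,r]$. We claim that it has probability at least $cr^{-1/3}/L$. For $r>L/8$ this is (W3). For $r\le L/8$, impose (W2) on both sides of the origin. On that event the density of the bridges relative to Brownian motions is bounded below, so the cost is $cr^{-4/3}$. The rest of $B$ then stays negative with probability at least $1-e^{-2r/L}\ge cr/L$, which proves the claim.

On this event, outside a negligible set, (B2) gives $\int_{-r}^re^{B+B'}\le CA$ and $\gamma[z](0)\ge A^{-C}\kappa$. So $\E\,\omega_r(0)\ge A^{-C}\kappa r^{-1/3}/L$, and translation invariance completes the proof.\eop

\stat{Lemma 4.}{\it Under the assumptions of (i), with $G=G_{0,n}$,}
\begin{align}
\E\sup_x\Omega(z_0,G(x,\cdot))&\le A^C\kappa\,\min(n,L^{3/2})^{-2/9}&&(n>0),\label{up}\\
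\E\,\Omega(z_0,G(0,\cdot))&\le A^C\kappa\,n^{4/9}/L&&(A^4\le n\le L^{3/2}).\label{point}
\end{align}

\pf For $n<A^4$, Eq.~(\ref{up}) follows from Eq.~(\ref{peak}). For $n>L^{3/2}$, each $G(x,\cdot)$ is a positive mixture of the kernels $G_{0,L^{3/2}}(x',\cdot)$, so the supremum can only decrease. In the remaining range put
\[
R=2An^{2/3},\qquad\theta=3R/n,\qquad r=\theta^{-2}\in[1,L/8].
\]

Evolve the stationary pair of slopes $\pm\theta$ backward from time $n$ to time $0$. The result $h^\pm$ is independent of $z_0$. Define $B_y(w)=\log[z_0(y+w)/z_0(y)]$. Let $b_y(w)=h^-(y+w)-h^-(y)$ for $w\ge0$, and $b_y(w)=h^+(y+w)-h^+(y)$ for $w<0$. Lemma 1 and Eq.~(\ref{comp}), applied to the transpose of $G$, give w.o.p.
\[
G(x,y+w)\ge\tfrac12e^{b_y(w)}G(x,y)\qquad\text{for all }|y-x|\le R,\ |w|\le r .
\]
Since also $\mu_x(|y-x|>R)\le e^{-A}$,
\begin{equation}
\Omega(z_0,G(x,\cdot))\le e^{-A}+\int_{x-R}^{x+R}\frac{2\gamma[z_0](y)}{\int_{-r}^re^{B_y+b_y}}\,dy .\label{dens}
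\end{equation}
Let $W_y$ be the event that $B_y\le A$ on the ring and $B_y+b_y\le A$ on $[-r,r]$. By (B1) and Eq.~(\ref{peak}), w.o.p.\ the integrand is everywhere at most $A^C\kappa$, and it is negligible unless $W_y$ occurs. We claim that
\begin{equation}
\PP(W_y)=\PP(W_0)\le A^Cr^{-1/3}/L.\label{cone}
\end{equation}

Because $\theta L\ge6A\sqrt L$, cutting the integral $J$ at $-L/2$ changes $b_0$ on $[-r,r]$ by at most $1$ w.o.p. This is true for bridges and for Brownian motions. The truncated $b_0$ depends only on $B_1,B_2$ on $[-L/2,r]$. We keep the condition on $B_0$ only on $[-L/4,L/4]$. On these intervals each bridge has density at most $2$ relative to Brownian motion. We may thus replace all three by Brownian motions and undo the truncation, at the cost of a constant factor and of raising $A$ to $A+2$.

Now the two halves of $b_0$ depend on disjoint half-lines and are independent. By (F4) each is a Brownian motion with drift $-\theta$ away from the origin. As $\theta^2r=1$, the density that removes these drifts has bounded moments of all orders. By H\"older's inequality, a probability $P$ without drift becomes at most $C_\eta P^{1-\eta}$ with drift, which only changes the factor $A^C$ in Eq.~(\ref{cone}).

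Without drift, each side survives to distance $r$ with probability at most $A^Cr^{-2/3}$, by (W1). At that point $B_0\ge-A\sqrt r$ w.o.p. By reflection, $B_0$ then stays below $A+2$ up to distance $L/4$ with probability at most $CA\sqrt{r/L}$. Multiplying the two sides proves Eq.~(\ref{cone}).

The interval in Eq.~(\ref{dens}) has length $2R$, which gives Eq.~(\ref{point}). It covers the ring at most $5A$ times, whatever $x$ is, which gives Eq.~(\ref{up}).\eop

\paragraph{Departure of bred vectors from tangent space.--}
We read Eq.~(\ref{bv}) in the Duhamel form $v_t=G_{s,t}v_s-\int_s^tG_{u,t}(\gamma[v_u]v_u)\,du$. For $v/z$ this is a Volterra equation with Markov kernels and a locally Lipschitz killing rate at most $1$. It has a unique solution, and
\[
g_{s,t}=\log(G_{s,t}v_s/v_t)\in[0,t-s].
\]
Take a positive measure $\phi$ at time $t$, and put $\phi_u=G_{u,t}^*\phi$. The Duhamel formula gives $\frac{d}{du}(\phi_u,v_u)=-(\phi_u,\gamma[v_u]v_u)$, so that
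\begin{equation}
\log\frac{(\phi,G_{s,t}v_s)}{(\phi,v_t)}=\int_s^t\Omega(v_u,\phi_u)\,du .\label{loss}
\end{equation}
For a point mass at $x$ the left side is $g_{s,t}(x)$. For any $\phi$ it is at most $\max g_{s,t}$. Since $G_{u,t}$ is independent of $v_u$, it remains to control the law of $v_u$.

\stat{Lemma 5.}{\it Assume (i) or the first case of (iii). Let $F,F'$ be scale-invariant functionals with values in $[0,1]$, with $F(f)\le F'(f')$ whenever $d(f,f')\le1$. Then for $s\le L^{1/a}$, up to negligible terms,
\[
\E F(v_s)\le2\E F'(z_0),\qquad \E F(z_0)\le2\E F'(v_s).
\]
Also, up to a negligible term, an event for the bred path on $[s,s+T_*]$ is at most twice as likely as for the tangent path started from $v_s$.}

\pf Let $P_f$ and $Q_f$ be the laws of the tangent and bred paths from $f$ over a time $T_*$. The nonlinearity is a bounded adapted shift of the noise. By Girsanov's theorem, $dQ_f/dP_f=e^{-M-[M]/2}$, where $M=\iint\gamma\,\xi$ and $[M]=\iint\gamma^2$. Let $S$ be the first time that $|M|=1/2$ or $[M]=1/A$. Up to time $S$ the density lies in $[1/2,2]$. Put $F_0(f)=\min\{1,2P_f(S\le T_*)\}$. Every path functional $Y\in[0,1]$ then satisfies
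\begin{equation}
Q_fY\le2P_fY+F_0(f),\qquad P_fY\le2Q_fY+F_0(f).\label{girs}
\end{equation}
The exponential martingale inequality gives $F_0(f)\le4e^{-A/8}+2P_f([M]\ge1/A)$.

If $d(f,z_0)\le1$, the tangent path from $f$ stays within distance $1$ of $z$, so $[M]\le C\iint\gamma[z]^2$. In case (i), Eq.~(\ref{peak}) and (B2) give $\int\gamma[z_u]^2\le A^C\kappa^2$ w.o.p.\ for each $u$. The exceptional times have negligible mean measure, and $\gamma\le1$. Hence w.o.p.
\[
[M]\le A^C\kappa^2T_*\le A^{C+2}L^{-2a}<1/A .
\]
In the first case of (iii), (B1) makes $\sup\gamma[z_u]$ negligible w.o.p., with the same conclusion. So $F_0$ has a majorant $F_0'$, in the sense of the lemma, with $\E F_0'(z_0)$ negligible.

Let $s'=\max(0,s-T_*)$. Apply Eq.~(\ref{girs}) from time $s'$, and use Lemma 2, or $v_0=z_0$ if $s'=0$. This gives both stated inequalities with the extra term $\E F_0(v_{s'})$. The choice $F=F_0$ shows that $\E F_0(v_s)$ exceeds $\E F_0(v_{s'})$ by at most a negligible amount. There are only polynomially many steps, so $\E F_0(v_s)$ is negligible for all $s\le L^{1/a}$. All claims follow.\eop

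Both $\Omega$ and $\omega_r$ change by a bounded factor when their first argument moves by a distance at most $1$. Also $\int\omega_r\le2L$. By Lemma 5, Eqs.~(\ref{low})--(\ref{point}) therefore hold with $v_u$ in place of the LV. The w.o.p.\ statements (B1), (B2), (\ref{peak}) and (\ref{time}) also pass to $\log v$, with additive errors of order one in the heights.

{\it Upper bound in Eq.~(\ref{main}).} Put $s=\max(0,t-T_*)$. Then $d_t\le\max g_{s,t}+d(G_{s,t}v_s,z_t)$. The last term is at most $d_s\le s$, and its mean is negligible by Lemma 2. Equations~(\ref{loss}) and (\ref{up}) give
\begin{equation}
\E\,d_t\le A^C\kappa\int_0^{t-s}\min(n,L^{3/2})^{-2/9}dn\le A^{C'}\kappa\,\min(t,L^{3/2})^{7/9}.\label{dup}
\end{equation}

{\it Lower bound in Eq.~(\ref{main}).} Put $n=A^{-K_0}\min(t,L^{3/2})$, with a large constant $K_0$ and with $\eta$ so small that $n\ge L^{a/2}$. The exponents $C$ below do not depend on $K_0$. For $s\le t-n$, let $g=g_{s,s+n}$. By the triangle inequality,
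\begin{equation}
d_s+d_{s+n}\ge\max g-\min g.\label{osc}
\end{equation}
Use Eq.~(\ref{point}) in Eq.~(\ref{loss}), and Eq.~(\ref{up}) for the last $A^4$ units of time. This gives
\begin{equation}
\E\min g\le\E\,g(0)\le A^C\kappa\,(1+n^{13/9}/L)\le A^C\kappa\,(1+A^{-2K_0/3}n^{7/9}).\label{ming}
\end{equation}

To bound $\max g$, divide the ring into arcs $I_j$ of a common length $\ell\in[A^4n^{2/3},2A^4n^{2/3}]$. Let $3I_j$ and $5I_j$ be their concentric enlargements. Let $\psi_u$ be the stationary adjoint solution started from an independent bridge at time $s+n$, and let $\phi^j$ be $\psi_{s+n}$ restricted to $3I_j$.

Fix $u$ in the middle third of $[s,s+n]$. The ratio $\phi^j_u(y)/\psi_u(y)$ is the mass that the transposed source distribution gives to $3I_j$. By Eq.~(\ref{wander}), w.o.p.\ it is at least $1/2$ on $I_j$, and at most $\exp(-\rho n^{-1/3}/2)\le\exp(-A^2\sqrt\rho/2)$ at distance $\rho\ge\ell$ from $3I_j$. By (B1), $v_u\psi_u$ at such a point exceeds its minimum on $I_j$ by at most the factor $\exp(CA\sqrt\rho)$. Hence $(\phi^j_u,v_u)\le2\int_{5I_j}v_u\psi_u$, and
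\begin{equation}
\Omega(v_u,\phi_u^j)\ge\frac14\int_{I_j}\omega_{3\ell},\label{local}
\end{equation}
where $\omega_{3\ell}$ is built from the independent functions $v_u$ and $\psi_u$.

Let $N$ be the set of $j$ for which $\log v_s$ comes within $5An^{1/3}$ of its global maximum on $I_j$. By (B2), w.o.p.\ $|N|\le2A$. On the other arcs $\gamma[v_u]$ is w.o.p.\ negligible, by Eqs.~(\ref{time}) and (\ref{peak}), and so is $\int_{I_j}\omega_{3\ell}\le\max_{I_j}\gamma[v_u]$. Sum Eq.~(\ref{local}) over $j\in N$, integrate over $u$, and use Eqs.~(\ref{loss}) and (\ref{low}). The result is
\[
2A\,\E\max g\ge A^{-C}\kappa\,n\,\ell^{-1/3}\ge A^{-C'}\kappa\,n^{7/9}.
\]
For large $K_0$ and small $\eta$ this dominates Eq.~(\ref{ming}). Integrating the mean of Eq.~(\ref{osc}) over $s$ gives $D(t)\ge A^{-C}\kappa n^{7/9}$. Letting $\eta\to0$ here and in Eq.~(\ref{dup}) proves Eq.~(\ref{main}).

{\it Growth rate.} Use Eq.~(\ref{loss}) on $[0,t]$ with the stationary adjoint $\psi$. Equation~(\ref{low}) with $r=L/2$ gives $\E\,\Omega(v_u,\psi_u)\ge A^{-C}\kappa L^{-1/3}$. By stationarity, $\psi_u$ has the law of a mixture of kernels of duration $L^{3/2}$, so Eq.~(\ref{up}) gives the matching upper bound.

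Both $\log[(\psi_t,z_t)/(\psi_t,v_t)]$ and $\log(\|z_t\|_q/\|v_t\|_q)$ lie between the extremes of $\log(z_t/v_t)$, so they differ by at most $d_t$. For $t\ge L^{3/2+a}$, Eq.~(\ref{dup}) shows that $\E\,d_t\ll A^{-C}\kappa tL^{-1/3}$. This proves Eq.~(\ref{rate}).

{\it Part (ii).} If $q=2m$, then $\int\gamma[f]^2\le\kappa^2$ for every $f$. So $F_0\le4e^{-A/8}$ identically, and Lemma 5 holds for all $s\ge T_*$ and any $v_0$. The only other use of the time restriction was the crude bound $d_s\le s$. In its place, $d_s$ is at most $C$ plus the time elapsed since the start of the last completed good block, or at most $d_0+s$ if there is none. Thus $\limsup_s\E\,d_s^2\le CT_*^2$. The Cauchy-Schwarz inequality handles the exceptional event of Lemma 2, and the rest of the proof is unchanged.

\paragraph{The geometric norm.--}
In the first case of (iii), Lemma 5 shows that $\E\sup\gamma[v_u]$ is negligible. The argument for Eq.~(\ref{dup}) then shows that $\E\,d_t$ is negligible.

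In the second case put $n=\sqrt L/A^2$ and $H=\sqrt L/A$, so that $|\log\epsilon_0|=o(H)$. By Brownian scaling, with probability $1-o(1)$ there are points $x_+$ and $x_-$ where $\log z_s$ is at least $H$ above and below its spatial mean, respectively. Suppose that $d_s\le n$. Since $\gamma\le1$, we have $d_u\le2n$ on $[s,s+n]$.

Fix $u\in[s+1,s+n-1]$. By Eq.~(\ref{wander}), w.o.p.\ the probability measures proportional to $G_{u,s+n}(x_\pm,y)v_u(y)dy$ have mass at most $e^{2n-\sqrt L/2}$ beyond distance $L^{2/3}$ from $x_\pm$. Within that distance, Eq.~(\ref{time}) and (B1) show that $\log(v_u/\|v_u\|_0)$ differs from $\log(z_s(x_\pm)/\|z_s\|_0)$ by at most $2n+2An^{1/3}+2AL^{1/3}=o(H)$. So $\gamma\ge c_0$ near $x_+$ and $\gamma=o(1)$ near $x_-$.

The exceptional times $u$ have negligible mean measure, so Eq.~(\ref{loss}) gives $g_{s,s+n}(x_+)-g_{s,s+n}(x_-)\ge c_0n/2$. By Eq.~(\ref{osc}), whether or not $d_s\le n$, we have $d_s+d_{s+n}\ge c_0n/2$ with probability $1-o(1)$. Integration over $s$ proves (iii) and completes the proof of the theorem.

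These results show how strongly the norm affects a bred ensemble. With the geometric norm a BV leaves tangent space already at amplitudes $\exp(-L^{1/2+o(1)})$. With the Euclidean norm and a quadratic nonlinearity it remains a copy of the LV up to $\epsilon_0=L^{-5/3+o(1)}$, and its growth rate is lowered by $\epsilon_0L^{1/6+o(1)}$. This is consistent with the greater diversity of geometric-norm ensembles found numerically \cite{pazo}.

Three limits of the theorem should be noted. It concerns the stochastic model (\ref{bv}), and its transfer to deterministic map lattices rests on the usual universality hypothesis. Part (i) describes mean values. Finally, amplitudes with $\kappa\ge L^{-3/4}$ are not covered. We conjecture that Eq.~(\ref{main}) persists up to $\kappa\sim L^{-2/3}$, where the distance would reach the full width $L^{1/2}$ of the Lyapunov surface.

\end{document}
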